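\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\covers}[1]{\overset{#1}{\Longrightarrow}}

\title{A short proof of topological persistence\\ without rate conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider continuous maps on a vector bundle which expand and contract a
neighborhood of the zero section in a topological sense. Capi\'nski and Kubica
proved that such a map has forward orbits, and under a degree condition full
orbits, through every fiber of the neighborhood, and that these continue along
one-parameter families. We give a short proof of their four theorems, in the
same generality. A single cup product shows that the points which never leave
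the neighborhood are sent onto the base by every map of odd degree, not only by
the bundle projection. The four theorems then follow from suitable choices of
this map.
\end{abstract}

\section{Introduction}

This paper concerns what is left of a normally hyperbolic invariant manifold
(NHIM) after a perturbation which destroys its hyperbolicity.

For a NHIM, expansion and contraction in the normal directions dominate the
dynamics along the manifold. These rate conditions make it persist under small
smooth perturbations, by the theorems of Fenichel \cite{Fen} and of Hirsch, Pugh
and Shub \cite{HPS}. Without them it can break up into a set which is not a
manifold \cite{JK}. Floer \cite{Fl1,Fl2} showed that after a small $C^0$
perturbation there is still an invariant set whose cohomology contains that of
the manifold.

Capi\'nski and Kubica \cite{CK}, extending \cite{Cap}, replaced smallness by a
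bundle version of the covering relations of Zgliczy\'nski and Gidea \cite{ZG}.
They obtained four theorems: existence of forward orbits and of full orbits
through each fiber, and a continuation result for each kind of orbit. Neither
invertibility nor orientability is assumed. Their proof embeds the bundle in a
Euclidean space and treats an orbit segment as a solution of a system of
equations on a product of tubular neighborhoods. The intersection number of the
system is computed by a chain of homotopies and excisions whose length grows
with the segment. Full orbits need a second system, and continuation needs
homotopy invariance over varying domains.

Recently Sp\'olnik and Capi\'nski \cite{SC} obtained Floer's conclusion from the
stronger of the two covering conditions of \cite{CK}. This gives another proof of
one of the four theorems, the existence of full orbits. They work with
Alexander--Spanier cohomology, the Leray reduction and the Conley index for maps,
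on which they construct an external product.

We derive all four theorems from one statement about forward orbits of a single
map $f$, Theorem \ref{th:key}. It says that the set of points which never leave
the neighborhood is sent onto the base by \emph{every} map $p$ of odd degree.
The bundle projection $p=\pi$ gives forward orbits. An extension of $\pi\circ f^k$
gives orbits with a past of length $k$. If the parameter is added to the base, a
Urysohn function gives continuation. Backward time and parameters thus need no
index computation of their own, and there is no embedding, transversality, space
of orbit segments or Conley index. What we use in their place is textbook
singular cohomology modulo $2$, chiefly the Thom isomorphism.

Several ingredients are borrowed. Collapsing the exit set to a point is the
construction of the index map in Conley theory \cite{RS,FR}. Multiplying the Thom
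class by classes of the base goes back to Floer and is central in \cite{SC}.
Deducing that two sets meet from a nonzero cup product is the classical
Lusternik--Schnirelmann argument. Whyburn's lemma is used for continuation in
\cite{CK} as well, and a separating function was used by Solan and Solan
\cite{SS} to derive Browder's continuation theorem from Brouwer's theorem (see
also \cite{Am}). Our contribution is the formulation with an arbitrary $p$, its
direct proof, and the reduction of the four theorems to it.

Section \ref{sec:prelim} fixes the notation and lists the facts from cohomology
that we use. The results are stated in section \ref{sec:main} and proved in
sections \ref{sec:key}--\ref{sec:cont}. The appendix, on which these proofs do not
depend, treats variants mentioned in \cite{CK} and recovers the theorem of
\cite{SC}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

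Let $\Lambda$ be a compact smooth manifold of dimension $c$ without boundary,
possibly disconnected or nonorientable. Let $E^u,E^s$ be vector bundles over
$\Lambda$ of finite ranks $u,s\ge0$, with continuously varying norms on the
fibers. (The Banach vector bundles of \cite{CK} are of this kind.) Points of
$E=E^u\oplus E^s$ are written $(\theta;x,y)$, with $x\in E^u_\theta$ and
$y\in E^s_\theta$, and $\pi(\theta;x,y)=\theta$. We put
\[
D=\{\|x\|\le1,\ \|y\|\le1\},\qquad
D^-=D\cap\{\|x\|=1\},\qquad D^+=D\cap\{\|y\|=1\},
\]
and write $D_\theta,D^-_\theta$ for the parts of $D,D^-$ over $\theta$. The
retraction $r:E\to D$,
\[
r(\theta;x,y)=\Big(\theta;\frac{x}{\max(1,\|x\|)},\frac{y}{\max(1,\|y\|)}\Big),
\]
satisfies $\pi\circ r=\pi$. All maps and homotopies are continuous.

For a map $f:D\to E$ let $S_0=D$ and $S_{k+1}=f^{-1}(S_k)$. Thus $S_k$ consists of
the points whose first $k$ iterates lie in $D$. These sets are compact and
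decreasing, and
\[
\Inv^+f:=\bigcap_{k\ge0}S_k
\]
is a compact set which $f$ maps into itself. We write $\Inv f$ for the set of
points $v_0$ which lie on a \emph{full orbit}, that is, on a sequence
$(v_i)_{i\in\mathbb Z}$ in $D$ with $f(v_i)=v_{i+1}$. Then
\begin{equation}\label{eq:inv}
\Inv f=\bigcap_{k\ge0}f^k(\Inv^+f),
\end{equation}
so $\Inv f$ is compact too. Indeed, the inclusion $\subset$ is clear. If $v$
belongs to the right hand side, then the compact sets
$f^{-1}(v)\cap f^k(\Inv^+f)$ are nonempty and decreasing. Hence $v$ has a preimage
in the right hand side, and repeating this gives a backward orbit.

\subsection{Cohomology}

We use singular cohomology with coefficients in $\mathbb Z_2$. A class
\emph{comes from} $H^*(X,U)$ if it is the restriction of a class in that group.
We need four standard facts.

\begin{itemize}
\item[(H1)] (Thom isomorphism, \cite[Theorem 10.2]{MS}.) There is exactly one
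class $\tau\in H^u(D,D^-)$ whose restriction to each pair $(D_\theta,D^-_\theta)$
is nonzero. The map $a\mapsto a\smile\tau$ is an isomorphism
$H^j(D)\to H^{j+u}(D,D^-)$ for every $j$.

\item[(H2)] (Quotients, \cite[Proposition 2.22 and \S3.1]{Hat}.) Let $T=D/D^-$,
with $*$ the collapsed point. The quotient map induces an isomorphism
$H^*(T,*)\to H^*(D,D^-)$.

\item[(H3)] (Top class, \cite[Theorem 3.26]{Hat}, dualized.) For each
$\theta\in\Lambda$ some nonzero class $\mu_\theta\in H^c(\Lambda)$ comes from
$H^c(\Lambda,\Lambda\setminus\{\theta\})$. If $\Lambda$ is connected, then
$H^c(\Lambda)=\mathbb Z_2$, and a map $\eta:\Lambda\to\Lambda$ acts on this group
as multiplication by its degree modulo two, $\deg_2\eta$.

\item[(H4)] (Relative cup product, \cite[\S3.2]{Hat}.) Let $U,V$ be open in $D$,
with $D^-\subset V$. If $a\in H^*(D)$ comes from $H^*(D,U)$ and $b\in H^*(D,D^-)$
comes from $H^*(D,V)$, then $a\smile b$ comes from $H^*(D,U\cup V)$. In particular
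$a\smile b=0$ if $U\cup V=D$.
\end{itemize}

In \cite{MS}, (H1) is stated for the pair formed by $E^u$ and its nonzero vectors.
Forgetting $y$ maps $D$ and $D^-$ to these two spaces by homotopy equivalences,
also on each fiber, so the two forms are equivalent. Fact (H2) applies because
$D^-$ has a collar in $D$. If $u=0$, then $D^-=\emptyset$, $\tau=1$ and
$T=D\sqcup\{*\}$ by convention, and both facts are trivial.

\section{Main results}\label{sec:main}

\subsection{Existence and continuation of invariant sets}

We start with the covering conditions of \cite{CK}. A linear map $A$ between
normed spaces is \emph{expanding} if $\|Ax\|>1$ whenever $\|x\|=1$. This is vacuous
in dimension zero, so $u=0$ needs no separate clause.

\begin{definition}\label{def:fiber}
Let $f:D\to E$ and $\theta\in\Lambda$. We write $D_\theta\covers{f}D$ if there is a
homotopy $h_\theta:[0,1]\times D_\theta\to E$ with
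\[
h_\theta([0,1]\times D^-_\theta)\cap D=\emptyset,\qquad
h_\theta([0,1]\times D_\theta)\cap D^+=\emptyset,
\]
from $f|_{D_\theta}$ to a map $(\theta;x,y)\mapsto(\Theta;Ax,0)$, where
$\Theta\in\Lambda$ and $A:E^u_\theta\to E^u_\Theta$ is linear and expanding.
\end{definition}

No continuity of $h_\theta$, $\Theta$ or $A$ with respect to $\theta$ is required.

\begin{theorem}\label{th:forward}
If $D_\theta\covers{f}D$ for all $\theta\in\Lambda$, then $\Inv^+f$ meets every
fiber $D_\theta$.
\end{theorem}

For full orbits the hypothesis includes a condition on the motion along the base.

\begin{definition}\label{def:global}
Let $\Lambda$ be connected and $f:D\to E$. We write $D\covers{f}D$ if there is a
homotopy $h:[0,1]\times D\to E$ with
\[
h([0,1]\times D^-)\cap D=\emptyset,\qquad h([0,1]\times D)\cap D^+=\emptyset,
\]
from $f$ to a map $(\theta;x,y)\mapsto(\eta(\theta);A_\theta x,0)$, where
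$\eta:\Lambda\to\Lambda$ has $\deg_2\eta\ne0$ and each
$A_\theta:E^u_\theta\to E^u_{\eta(\theta)}$ is linear and expanding.
\end{definition}

Restricting $h$ to the fibers shows that this implies $D_\theta\covers{f}D$ for all
$\theta$.

\begin{theorem}\label{th:full}
If $D\covers{f}D$, then $\Inv f$ meets every fiber $D_\theta$.
\end{theorem}

In the next two theorems $f_\alpha:D\to E$, $\alpha\in[0,1]$, is a family for which
$(\alpha,v)\mapsto f_\alpha(v)$ is continuous.

\begin{theorem}\label{th:forward-cont}
Suppose that $D_\theta\covers{f_\alpha}D$ for all $\alpha$ and $\theta$. Then for
each $\theta$ the set
\[
\{(\alpha,v)\in[0,1]\times D_\theta\mid v\in\Inv^+f_\alpha\}
\]
has a compact connected component which meets $\{0\}\times D_\theta$ and
$\{1\}\times D_\theta$.
\end{theorem}

\begin{theorem}\label{th:full-cont}
Suppose that $D\covers{f_\alpha}D$ for all $\alpha$. Then the conclusion of Theorem
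\ref{th:forward-cont} holds with $\Inv f_\alpha$ in place of $\Inv^+f_\alpha$.
\end{theorem}

These are Theorems 8, 13, 15 and 16 in the arXiv version of \cite{CK}. We prove the
first two in section \ref{sec:exist} and the last two in section \ref{sec:cont}.

\subsection{Other maps to the base}

We now let other maps play the role of $\pi$.

\begin{definition}
A map $p:D\to\Lambda$ is \emph{essential} if $p^*:H^c(\Lambda)\to H^c(D)$ is
injective.
\end{definition}

This depends only on the homotopy class of $p$. The projection $\pi:D\to\Lambda$ is
essential, being a homotopy equivalence. For connected $\Lambda$ it follows from
(H3) that $p$ is essential exactly when its restriction to the zero section has odd
degree.

\begin{theorem}\label{th:key}
If $D_\theta\covers{f}D$ for all $\theta\in\Lambda$, then $p(\Inv^+f)=\Lambda$ for
every essential map $p:D\to\Lambda$.
\end{theorem}

The idea is that $\tau$ can be concentrated on $S_k$, and $p^*\mu_\theta$ on
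$p^{-1}(\theta)$. The product of these classes is nonzero, so the two sets have to
meet.

\section{Proof of Theorem \ref{th:key}}\label{sec:key}

\begin{proof}
\emph{Step 1: $f$ induces a map $g$ of $T=D/D^-$ to itself.}
Let $q:E\to T$ be the function which is the quotient map on $D$ and equals $*$
outside $D$. Its restriction to $E\setminus D^+$ is continuous. Indeed,
$E\setminus D^+$ is covered by its intersections with the closed sets $D$ and
$\{\max(\|x\|,\|y\|)\ge1\}$. On the first $q$ is the quotient map, and on the
second it is constant.

By Definition \ref{def:fiber}, $f(D)\cap D^+=\emptyset$ and
$f(D^-)\cap D=\emptyset$. So $q\circ f$ is continuous and sends $D^-$ to $*$. It
therefore induces a map $g:(T,*)\to(T,*)$ with
\begin{equation}\label{eq:g}
g\circ q=q\circ f\quad\text{on }D.
\end{equation}

\emph{Step 2: $g$ preserves the Thom class.}
By (H2) there is a unique $\sigma\in H^u(T,*)$ with $(q|_D)^*\sigma=\tau$. We claim
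that $g^*\sigma=\sigma$. By (\ref{eq:g}) and (H2) this means that
$(q\circ f)^*\sigma=\tau$, so by (H1) it suffices to show that
$(q\circ f)^*\sigma$ is nonzero on each fiber.

Fix $\theta$ and let $L(\theta;x,y)=(\Theta;Ax,0)$ be the final map of $h_\theta$.
The two conditions on $h_\theta$ make $q\circ h_\theta$ a homotopy of maps
$(D_\theta,D_\theta^-)\to(T,*)$, from $q\circ f$ to $q\circ L$. Moreover
$q\circ L=q\circ r\circ L$: where $\|Ax\|\le1$ the retraction does nothing, and
elsewhere both sides equal $*$. The map
\[
r\circ L:(D_\theta,D_\theta^-)\to(D_\Theta,D_\Theta^-)
\]
induces an isomorphism in cohomology, because it is a homotopy equivalence on both
members of the pair. Indeed, $D_\theta$ and $D_\Theta$ are convex, while
$D^-_\theta$ and $D^-_\Theta$ deformation retract to the unit spheres of
$E^u_\theta$ and $E^u_\Theta$, between which $r\circ L$ is the homeomorphism
$x\mapsto Ax/\|Ax\|$. Hence
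\[
\big((q\circ f)^*\sigma\big)\big|_{(D_\theta,D^-_\theta)}
=(r\circ L)^*\big(\tau|_{(D_\Theta,D^-_\Theta)}\big)\ne0 ,
\]
which proves the claim.

\emph{Step 3: $S_k$ meets $p^{-1}(\theta)$.}
Fix $\theta\in\Lambda$ and $k\ge1$, and consider the open subsets of $D$
\[
U=D\setminus p^{-1}(\theta),\qquad V=D\setminus S_k\supset D^-.
\]
If $v\in V$ and $i\le k$ is the first index with $f^i(v)\notin D$, then
$g^i(q(v))=q(f^i(v))=*$ by (\ref{eq:g}). So $g^k\circ q$ maps $(D,V)$ to $(T,*)$.
By Step 2 it pulls $\sigma$ back to $\tau$ on $(D,D^-)$, and therefore
\begin{equation}\label{eq:support}
\tau\text{ comes from }H^u(D,D\setminus S_k).
\end{equation}
By (H3), $p^*\mu_\theta$ comes from $H^c(D,U)$. It is nonzero since $p$ is essential,
so $p^*\mu_\theta\smile\tau\ne0$ by (H1). Now (H4) gives $U\cup V\ne D$, which says
that $S_k\cap p^{-1}(\theta)\ne\emptyset$.

These compact sets decrease with $k$. Their intersection
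$\Inv^+f\cap p^{-1}(\theta)$ is therefore nonempty.
\end{proof}

\section{Proof of Theorems \ref{th:forward} and \ref{th:full}}\label{sec:exist}

Full orbits are obtained by prescribing the position of a forward orbit at time $k$
rather than at time zero.

\begin{lemma}\label{lem:full}
Suppose that $D_\theta\covers{f}D$ for all $\theta$ and that $\pi\circ f$ is
essential. Then $p(\Inv f)=\Lambda$ for every essential map $p$.
\end{lemma}

\begin{proof}
Let $R=r\circ f:D\to D$. Since $\pi\circ R=\pi\circ f$ is essential and $\pi^*$ is an
isomorphism, $R^*$ is injective on $H^c(D)$. Hence $p\circ R^k$ is essential for every
$k$. On $\Inv^+f$ we have $R^k=f^k$, so Theorem \ref{th:key}, applied to
$p\circ R^k$, gives
\[
p\big(f^k(\Inv^+f)\big)=\Lambda .
\]
Thus each $p^{-1}(\theta)$ meets all of the decreasing compact sets $f^k(\Inv^+f)$.
By (\ref{eq:inv}) it meets $\Inv f$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:forward} and \ref{th:full}]
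Theorem \ref{th:forward} is Theorem \ref{th:key} with $p=\pi$. If $D\covers{f}D$, then
$\pi\circ h$ is a homotopy from $\pi\circ f$ to $\eta\circ\pi$, which is essential
because $\deg_2\eta\ne0$. So Theorem \ref{th:full} follows from Lemma \ref{lem:full}
with $p=\pi$.
\end{proof}

\section{Proof of Theorems \ref{th:forward-cont} and \ref{th:full-cont}}
\label{sec:cont}

We use a classical fact from general topology.

\begin{lemma}[Whyburn {\cite[(9.3), p.~12]{Why}}]\label{lem:why}
Let $P_0,P_1$ be disjoint closed subsets of a compact metrizable space $K$. If no
component of $K$ meets both, then $K$ is the union of two disjoint compact sets
$K_0\supset P_0$ and $K_1\supset P_1$.
\end{lemma}

\begin{proof}[Proof of Theorems \ref{th:forward-cont} and \ref{th:full-cont}]
We make the parameter a part of the base. Let $\mathbb S^1$ be the interval $[-1,1]$
with its endpoints identified. Consider the bundle $\tilde E=\mathbb S^1\times E$ over
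$\tilde\Lambda=\mathbb S^1\times\Lambda$, with projection
$\tilde\pi=\mathrm{id}\times\pi$ and with $\tilde D=\mathbb S^1\times D$, and the map
\[
\tilde f:\tilde D\to\tilde E,\qquad \tilde f(\alpha,v)=(\alpha,f_{|\alpha|}(v)).
\]
It satisfies Definition \ref{def:fiber} on each fiber $\{\alpha\}\times D_\theta$,
with the homotopy given for $f_{|\alpha|}$.

For Theorem \ref{th:forward-cont} let $X=\Inv^+\tilde f$, and for Theorem
\ref{th:full-cont} let $X=\Inv\tilde f$. In the second case $\tilde\pi\circ\tilde f$
is essential. Indeed, the maps $(\alpha,v)\mapsto(\alpha,\pi(f_{t|\alpha|}(v)))$,
$t\in[0,1]$, join it to $\mathrm{id}\times(\pi\circ f_0)$. This map is homotopic to
$(\mathrm{id}\times\eta)\circ\tilde\pi$, with $\eta$ given by $D\covers{f_0}D$, and
$\deg_2(\mathrm{id}\times\eta)=\deg_2\eta\ne0$. By Theorem \ref{th:key} in the first
case and Lemma \ref{lem:full} in the second,
\begin{equation}\label{eq:onto}
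p(X)=\tilde\Lambda\quad\text{for every map }p:\tilde D\to\tilde\Lambda
\text{ homotopic to }\tilde\pi .
\end{equation}

Fix $\theta$. The set in the statement is $K=X\cap([0,1]\times D_\theta)$. It is
compact, and so are its components. Suppose that none of them meets both
$\{\alpha=0\}$ and $\{\alpha=1\}$. By Lemma \ref{lem:why}, $K$ is the union of disjoint
compact sets $K_0,K_1$ with $K\cap\{\alpha=i\}\subset K_i$. The two closed sets
$K_i\cup(\{i\}\times D)$ are then disjoint. Urysohn's lemma gives a map
$\varphi:[0,1]\times D\to[0,1]$ with
\[
\varphi=i\quad\text{on }K_i\cup(\{i\}\times D),\qquad i=0,1.
\]
Extend it by $\varphi(\alpha,v)=\alpha$ for $\alpha\in[-1,0]$. Since
$\varphi(\pm1,v)=\pm1$, the formula
\[
p_t(\alpha,v)=\big((1-t)\alpha+t\varphi(\alpha,v),\ \pi(v)\big),\qquad t\in[0,1],
\]
defines a homotopy of maps $\tilde D\to\tilde\Lambda$, with $p_0=\tilde\pi$. By
(\ref{eq:onto}), applied to $p_1$, there is $(\alpha,v)\in X$ with
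$\varphi(\alpha,v)=\frac12$ and $\pi(v)=\theta$. The first equality forces
$\alpha\in(0,1)$, so $(\alpha,v)\in K$. But on $K$ the function $\varphi$ takes only
the values $0$ and $1$, a contradiction.
\end{proof}

\appendix
\section{Variants}

\subsection{Sequences of maps}

As noted in \cite[Remark 14]{CK}, Theorems \ref{th:forward} and \ref{th:full} hold for
systems $v_{i+1}=f_i(v_i)$ in which every $f_i$ satisfies the hypothesis. To see this
for forward orbits, replace $g^k$ in Step 3 by $g_{k-1}\circ\dots\circ g_0$. For full
orbits, apply the resulting version of Theorem \ref{th:key} from time $-k$, with
$p=\pi\circ(r\circ f_{-1})\circ\dots\circ(r\circ f_{-k})$. This gives orbits
$(v_i)_{i\ge-k}$ in $D$ with $v_0\in D_\theta$, and a diagonal subsequence converges
to a full orbit.

\subsection{The Brouwer degree}\label{sec:brouwer}

If $\Lambda$ is orientable, Theorem \ref{th:full} holds with $\deg\eta\ne0$ in place
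of $\deg_2\eta\ne0$ (compare \cite[Remark 12]{CK}). Suppose first that $E^u$ is
oriented, and use rational coefficients. The Thom isomorphism holds, and $\tau$ spans
$H^u(D,D^-)$ \cite[\S10]{MS}. Step 2 shows that $g^*\sigma$ is a nonzero multiple of
$\sigma$. This suffices for (\ref{eq:support}), and the rest is unchanged.

In general we pass to the orientable bundle $E^u\oplus E^u$, with the maximum norm. By
homotopy invariance of pullback bundles there are linear isomorphisms
$J_{t,v}:E^u_{\pi(v)}\to E^u_{\pi(h(t,v))}$, continuous in $(t,v)\in[0,1]\times D$,
with $J_{1,v}=A_{\pi(v)}$. Choose a constant $M$ so that all $MJ_{t,v}$ are expanding.
Then $(t,v,x')\mapsto(h(t,v),MJ_{t,v}x')$ is a covering homotopy on the enlarged
bundle, with the same $\eta$. Full orbits of its initial map project to full orbits
of $f$.

\subsection{Cohomology of the invariant set}

The theorem of \cite{SC} states that if $D\covers{f}D$, then $\pi$ induces an
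injection of $H^*(\Lambda)$ into the Alexander--Spanier cohomology of $\Inv f$. It
also follows from (\ref{eq:support}). Let $a$ lie in the kernel. By tautness
\cite[\S\S6.6 and 6.9]{Sp}, $\pi^*a$ vanishes on an open neighborhood $W$ of $\Inv f$
in $D$. By (\ref{eq:inv}) and compactness, $f^m(\Inv^+f)\subset W$ for some $m$. With
$R=r\circ f$, the open set $U=(R^m)^{-1}(W)$ contains $\Inv^+f$, hence some $S_k$ with
$k\ge1$. The class
\[
b=(R^m)^*\pi^*a=\pi^*(\eta^m)^*a
\]
vanishes on $U$, so it comes from $H^*(D,U)$. By (\ref{eq:support}) and (H4) we have
$b\smile\tau=0$, and so $b=0$ by (H1). Since $\eta$ has nonzero degree, $\eta^*$ is
injective by Poincar\'e duality, and thus $a=0$. When $\Lambda$ and $E^u$ are
orientable the same argument works over $\mathbb Q$, as in section \ref{sec:brouwer}.

\end{document}
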